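\documentclass[preprint,pre]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\E}{{\mathbb E}}
\newcommand{\hE}{\widehat{\mathbb E}}
\newcommand{\hP}{\widehat P}

\begin{document}

\title{The distribution of shortest path lengths in finite subcritical and critical Erd{\H o}s-R\'enyi networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Katzav, Biham and Hartmann found that the distribution of shortest path lengths (DSPL) in a subcritical Erd{\H o}s-R\'enyi network of $N$ nodes and mean degree $c$ is geometric, $P(L=\ell)\simeq c^{\ell}/N$, when $c<1$ and $\ell$ are fixed and $N\to\infty$. Here we determine $P(L=\ell)$ with vanishing relative error for every distance $1\le \ell\le N-1$ and every mean degree $c\le 1+O(N^{-1/3})$. A single elementary formula, which accounts for the depletion of nodes and for cycles, applies unless $N-\ell$ is bounded or both $\ell/N^{1/3}$ and $|1-c|N^{1/3}$ are bounded. For fixed $c<1$ its relative error is $O[1/(N-\ell)]$, even where the probability is exponentially small in $N$. In the critical window we prove a local limit theorem, express the scaling function as a geometrically convergent series, and obtain its tail with the exact prefactor. It follows that for $c\le1$ the geometric form is accurate if and only if $\ell\ll\max\{N^{1/3},\sqrt{N(1-c)}\}$. We also calculate the mean and variance of the DSPL at the transition, and show that the duality between subcritical and supercritical networks fails for distances of order $\sqrt N$.
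\end{abstract}

\maketitle

\section{Introduction}

The distances between the nodes of a network limit the speed at which a signal, an infection or a failure can cross it. Their statistics are described by the distribution of shortest path lengths (DSPL), namely the probability $P(L=\ell)$ that two distinct random nodes are $\ell$ edges apart. In a fragmented network most pairs are disconnected, and the tail of the DSPL describes the rare components on which a spreading process lasts for a long time.

The basic model of such a system is the Erd{\H o}s-R\'enyi (ER) network, which has $N$ nodes and contains each possible edge independently with probability $p$ \cite{Bollobas}. We write
\begin{equation}
p=1-e^{-\theta},\qquad \theta=c/N,
\end{equation}
so that $c$ is the mean degree up to a factor $1+O(1/N)$. The percolation transition occurs at $c=1$. Using an expansion in tree topologies, Katzav, Biham and Hartmann \cite{KBH} found that for fixed $c<1$ and fixed $\ell$, as $N\to\infty$,
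\begin{equation}
P(L=\ell)\simeq \frac{c^{\ell}}{N},\qquad P(L=\ell\,|\,L<\infty)\simeq(1-c)c^{\ell-1}.
\label{eq:geo}
\end{equation}
Throughout, $\simeq$ means that the ratio of the two sides tends to one. Their simulations showed finite size deviations in the tail. Moreover, the mean distance $1/(1-c)$ implied by Eq.~(\ref{eq:geo}) diverges at the transition, which cannot happen in a finite network.

In this paper we remove the restriction to fixed $\ell$ and fixed $c<1$. For $1\le\ell\le N-2$ define
\begin{equation}
x=\frac{\ell+1}{N},\qquad
\delta=\frac{1-c+\sqrt{(1-c)^2+4cx}}{2},\qquad
\sigma=\frac{x}{\delta},
\label{eq:par}
\end{equation}
and
\begin{equation}
H=(1-x)\ln(1-\sigma)+\sigma+\frac{c\sigma^2}{2}.
\end{equation}
Our main result is
\begin{equation}
P(L=\ell)=\frac{c^{\ell}}{N}
\sqrt{\frac{\delta}{(1-\sigma)(\delta+c\sigma)}}\,
\exp\left[-NH+\frac{c\sigma(3-\delta)}{2\delta}\right](1+\Delta),
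\label{eq:main}
\end{equation}
where, for an absolute constant $C$,
\begin{equation}
|\Delta|\le\frac{C}{(N-\ell)\delta^3}
\quad\text{whenever}\quad
0<c\le1+\frac{\delta}{100}\ \text{ and }\ (N-\ell)\delta^3\ge C.
\label{eq:err}
\end{equation}
For $c\le1$ one has $\delta\ge\max\{1-c,\sqrt x\}$. Thus the formula remains accurate at $c=1$, provided that $\ell\gg N^{1/3}$.

Our second result covers the shorter distances at the transition. If $N^{1/3}(c-1)\to\lambda\in\mathbb R$ and $\ell/N^{1/3}\to t\in[0,\infty)$, then
\begin{equation}
NP(L=\ell)\to\Phi_\lambda(t),
\label{eq:window}
\end{equation}
where $\Phi_\lambda(0)=1$, and for $t>0$ the function $\Phi_\lambda$ is the convergent series of Eq.~(\ref{eq:series}). Together with an elementary formula for bounded $N-\ell$, these results give the DSPL up to a factor $1+o(1)$ for all $\ell$ and all $c\le1+O(N^{-1/3})$.

Earlier work is reviewed in Sec.~II. In Sec.~III we represent the DSPL exactly in terms of a branching process. Eqs.~(\ref{eq:main}) and (\ref{eq:err}) are proved in Sec.~IV, and Eq.~(\ref{eq:window}) in Sec.~V. The ranges of validity of the geometric distribution and of duality are found in Sec.~VI, and the moments in Sec.~VII. A discussion and a summary follow in Secs.~VIII and IX. Two auxiliary bounds are proved in Appendices A and B.

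\section{Distances in subcritical and critical Erd{\H o}s-R\'enyi networks}

Budnick, Biham and Katzav resolved Eq.~(\ref{eq:geo}) according to the size of the tree component \cite{BBK1}, recovering the distance distribution of uniform labeled trees \cite{MeirMoon}. They recently extended both results to subcritical configuration model networks \cite{BBK2}. These works take the large network limit at a fixed subcritical degree distribution. Loomba and Jones \cite{Loomba} developed recursive and closed-form approximations to the DSPL of general sparse ensembles.

The sum of the DSPL over $\ell$ is equivalent to the susceptibility. Janson and Luczak \cite{JansonLuczak} showed that its mean is $1/(1-c)$, with a relative error of order $1/[N(1-c)^3]$. Its scaling function in the critical window is also known \cite{JansonSpencer,JansonWarnke}. The typical diameter is known outside the window \cite{Luczak,RiordanWormald}, and Hartmann and M\'ezard \cite{HartmannMezard} sampled diameters of order $N$ numerically.

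Inside the window the large components have size of order $N^{2/3}$ \cite{Aldous}. Nachmias and Peres \cite{NP1} showed that their diameter is of order $N^{1/3}$, and bounded its tail from above with the exponent $3/2$ that also appears below. The rescaled components converge to random metric spaces \cite{ABG}. Miermont and Sen \cite{MiermontSen} expressed the distance between two points of these spaces in terms of Brownian excursions, tilted by the integral of the squared local time. The shells around a set of order $N^{1/3}$ nodes have a diffusion limit \cite{DL,Clancy}.

The existence of a limiting distribution on the scale $N^{1/3}$ is therefore not new. However, convergence in distribution does not determine the probability of a single distance, and gives no relative accuracy in the tail. To our knowledge, Eq.~(\ref{eq:main}), the local limit (\ref{eq:window}), and the series and sharp tail of $\Phi_\lambda$ have not appeared before.

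\section{The branching process representation}

Let $Z_i$ be the number of nodes at distance $i$ from a given node, and let $S=\sum_{i\ge0}Z_i$ be the size of its component. Then $(N-1)P(L=\ell)=\E[Z_\ell]$. We set $n=\ell+1$, and write $\E[\,\cdot\,;\mathcal E]$ for an expectation restricted to the event $\mathcal E$.

Revealing the shells one at a time gives the Reed-Frost chain. For a sequence $z=(1,z_1,z_2,\dots)$ with partial sums $s_i=z_0+\dots+z_i$ and total $s\le N$,
\begin{equation}
P(Z=z)=\prod_{i\ge0}\binom{N-s_i}{z_{i+1}}\left(1-e^{-\theta z_i}\right)^{z_{i+1}}e^{-\theta z_i(N-s_{i+1})}.
\end{equation}
In a branching process with Poisson offspring of mean $u\in(0,1]$, the same sequence has probability $P_u(z)=u^{s-1}e^{-us}\prod_i z_i^{z_{i+1}}/z_{i+1}!$. Using
\[
\sum_i z_is_{i+1}=\frac{s^2}{2}+\frac12\sum_i z_i^2+\sum_i z_iz_{i+1},
\]
the ratio of these probabilities is $w_u(s)e^{B}$, where
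\begin{equation}
w_u(s)=\frac{(N-1)!}{\Gamma(N-s+1)}\left(\frac{\theta}{u}\right)^{s-1}e^{(u-c)s+\theta s^2/2},
\label{eq:w}
\end{equation}
and $B=B_0+B_1$ is the following function of the shell sizes:
\begin{equation}
B_0=\frac{\theta}{2}\sum_iZ_i(Z_i+Z_{i+1}),\qquad
B_1=\sum_iZ_{i+1}\ln\frac{\sinh(\theta Z_i/2)}{\theta Z_i/2}.
\end{equation}
Since $0\le\ln(\sinh y/y)\le y^2/6$ and $Z_iZ_{i+1}\le\frac12\sum_jZ_j^2$, we have
\begin{equation}
0\le B_1\le\frac{\theta^2}{24}\sum_iZ_i^3,\qquad
B\le\left(1+\frac{\theta S}{48}\right)\theta\sum_iZ_i^2.
\label{eq:Bbound}
\end{equation}

We absorb the factor $Z_\ell$ by size biasing \cite{LPP}. Let
\begin{equation}
\hP_u(z)=u^{-\ell}z_\ell P_u(z)=u^{-n}(ue^{-u})^sA(z),
\label{eq:tilt}
\end{equation}
where $A(z)\ge0$ does not depend on $u$. The factor $u^{-\ell}z_\ell=\prod_{i<\ell}z_{i+1}/(uz_i)$ shifts each of the first $\ell$ Poisson variables by one. Hence, under $\hP_u$,
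\begin{equation}
Z_i=I_i+{\rm Poisson}(uZ_{i-1}),\qquad Z_{-1}=0,
\label{eq:imm}
\end{equation}
where $I_i=1$ for $0\le i\le\ell$ and $I_i=0$ otherwise. This process consists of $n$ independent Poisson trees, rooted at the levels $0,1,\dots,\ell$. For every $u\in(0,1]$ and $m\le N$ we obtain the exact identity
\begin{equation}
\E[Z_\ell;S\le m]=u^\ell\,\hE_u\left[w_u(S)e^B;S\le m\right].
\label{eq:exact}
\end{equation}
Weighting trees in order to account for cycles is a familiar idea \cite{Spencer,Aldous,ABG,MiermontSen}. Here we exploit the freedom in $u$ to make a path of any prescribed length typical.

The main difficulty is that $e^B$ is unbounded, and two estimates are needed to control it. In Appendix A we show that for $0<u<1$ and $0<\kappa<2$,
\begin{equation}
\hE_u\left[Z_ie^{\kappa(1-u)Z_i}\right]\le C_\kappa\,\hE_u[Z_i]\le C_\kappa\frac{u^{(i-\ell)_+}}{1-u},
\label{eq:A1}
\end{equation}
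where $y_+=\max\{y,0\}$, and that
\begin{equation}
\hE_u\left[e^{\beta\sum_iZ_i^2};S\le m\right]\le1+\frac{C_\kappa n}{(1-u)m}
\quad\text{if}\quad 0\le\beta m\le\kappa(1-u).
\label{eq:A2}
\end{equation}
In Appendix B we show that for integers $r\ge2$ and $1\le m<N$, if $v=c[1-m/(2N)]<1$, then
\begin{equation}
\E[Z_\ell;S>m]\le C_r\max\{1,c\}^\ell
\left[\ell\left(\frac mN+\frac1{\sqrt m}\right)e^{-mJ(v)}\right]^{1-1/r},
\label{eq:large}
\end{equation}
where $J(v)=v-1-\ln v=\sum_{k\ge2}(1-v)^k/k$.

\section{The distribution of shortest path lengths}

In this Section we prove Eqs.~(\ref{eq:main}) and (\ref{eq:err}). The implied constants do not depend on $N$, $c$ or $\ell$. By Eq.~(\ref{eq:par}), $\delta=1-c+c\sigma$, and both $\sigma$ and $\delta$ lie in $(0,1)$. We choose
\begin{equation}
u=1-\delta=c(1-\sigma),
\end{equation}
drop the subscript $u$, and define
\begin{equation}
\bar S=\hE[S]=\frac n\delta=\sigma N,\quad
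R=N-\bar S=\frac u\theta,\quad
\Omega=N\delta^3,\quad
\varepsilon=\frac{1}{\sqrt{R\delta^3}},\quad
b=\frac{c\sigma(2+u)}{2\delta}.
\end{equation}
The assumption $c\le1+\delta/100$ gives
\begin{equation}
c\le1.01,\qquad \sigma=\delta+(c-1)(1-\sigma)\le1.01\,\delta,\qquad n\le1.01\,\delta^2N,
\label{eq:basic}
\end{equation}
so $b$ is bounded. Since $N-n=R(1+c\sigma)$, we have $\varepsilon^2\le5/[(N-\ell)\delta^3]$. It thus suffices to prove that $\Delta=O(\varepsilon^2)$ when $\varepsilon$ is sufficiently small. Note that $1/N$, $1/R$ and $1/\Omega$ are all at most $\varepsilon^2$.

Stirling's formula gives
\begin{equation}
w(\bar S)=\sqrt{1-\sigma}\;e^{-N[\ln(1-\sigma)+\sigma+c\sigma^2/2]}\,[1+O(1/R)].
\label{eq:wbar}
\end{equation}
Therefore, with $V=c\sigma/\delta$, the statement to be proved is
\begin{equation}
\E[Z_\ell]=u^\ell w(\bar S)\frac{e^b}{\sqrt{1+V}}\left[1+O(\varepsilon^2)\right].
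\label{eq:goal}
\end{equation}
We split the expectation at the component size $m=\min\{N,\lceil1.9\,\delta N\rceil\}$.

\subsection{The contribution of large components}

If $m=N$ there is nothing to estimate. Otherwise $\delta<1/1.9$, and in Eq.~(\ref{eq:large}) we have $1-v\ge0.94\,\delta$. Keeping two terms of $J$ gives $mJ(v)\ge\Omega(0.839+0.526\,\delta)$. By Eq.~(\ref{eq:basic}), $\max\{1,c\}^\ell\le e^{0.0101\Omega}$ and $\ell(m/N+m^{-1/2})=O(\Omega)$. Taking $r=20$, we obtain
\begin{equation}
\E[Z_\ell;S>m]\le C\,\Omega\,e^{-\Omega(0.78+0.49\delta)}.
\end{equation}
On the other hand, the leading term of Eq.~(\ref{eq:goal}) is at least a constant times $e^{-NI}$, where
\[
I=-\sigma\delta\ln(1-\delta)+\ln(1-\sigma)+\sigma+c\sigma^2/2.
\]
For $\delta<1/1.9$ one has $-\ln(1-\delta)\le\delta+0.8\,\delta^2$. Hence
\begin{equation}
I\le\left(\sigma\delta^2-\frac{\sigma^3}{3}\right)+0.8\left(\sigma\delta^3-\frac{\sigma^4}{4}\right)+\frac{(c-1)\sigma^2}{2}
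\le\delta^3(0.68+0.6\,\delta),
\end{equation}
because both brackets are maximal at $\sigma=\delta$. The relative contribution of $S>m$ is therefore $O(\Omega e^{-0.04\Omega})=O(\varepsilon^2)$.

\subsection{A uniform bound on the weight}

Let $D=S-\bar S$. By Eq.~(\ref{eq:w}), $w(S)=w(\bar S)e^{\phi(D)}$, where
\begin{equation}
\phi(D)=\ln\frac{\Gamma(R+1)}{\Gamma(R+1-D)R^D}+\frac{uD^2}{2R},\qquad -\bar S\le D\le R.
\label{eq:phi}
\end{equation}
We claim that $\phi$ is bounded from above. Uniformly in $y\ge0$, $\ln\Gamma(y+1)=y\ln y-y+\frac12\ln(1+y)+O(1)$. Thus
\[
\phi(D)=\phi_0(D)+\frac12\ln\frac{1+R}{1+R-D}+O(1),\qquad
\phi_0(D)=-(R-D)\ln\left(1-\frac DR\right)-D+\frac{uD^2}{2R}.
\]
For $D\ge0$ the power series gives $\phi_0\le-D^3/(6R^2)$. The logarithmic term is bounded from above when $D\le R/2$, and is compensated by $\phi_0\le-R/48$ when $D>R/2$.

For $D<0$, note that $\phi_0'(D)=\ln(1-D/R)+uD/R$ is concave and vanishes at zero. Also,
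\[
\phi_0'(-\bar S)=-\ln(1-\sigma)-c\sigma\ge\sigma(1-c+\sigma/2)\ge0,
\]
where the last step uses $\sigma\ge\delta$ in the case $c>1$. Hence $\phi_0'\ge0$ and $\phi_0\le0$ on $[-\bar S,0]$, which proves the claim.

Next take $\beta=1.01(1+c/48)\theta$. For small $\varepsilon$ we have $m\le1.901\,\delta N$, so $\beta m\le1.99\,\delta$. Since $\bar S\le m$, Eqs.~(\ref{eq:Bbound}) and (\ref{eq:A2}) yield
\begin{equation}
\hE\left[e^{1.01[\phi(D)+B]};S\le m\right]\le C.
\label{eq:UI}
\end{equation}

\subsection{Fluctuations of the component size}

Under $\hP$, the size $S$ is a sum of $n$ independent copies of the size $S_1$ of a Poisson tree. Its generating function is $\E[y^{S_1}]=T(yue^{-u})/u$, where $T(y)=\sum_{s\ge1}s^{s-1}y^s/s!$ solves $Te^{-T}=y$. The first cumulant of $S_1$ is $1/(1-u)$, and each further cumulant is obtained from the preceding one by applying $\frac{u}{1-u}\frac{d}{du}$. For $k\ge2$ the $k$th cumulant is therefore $O(u\delta^{1-2k})$, and the variance is $u/\delta^3$.

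It follows that
\begin{equation}
X=D\sqrt{\delta/R}=\varepsilon\delta^2D
\end{equation}
has mean zero, variance $V\le1.03$, and cumulants $\gamma_k=O(\varepsilon^{k-2})$. In particular, each moment of $X$ is bounded.

The $n$ centered summands of $X$ have second, third and fourth moments $V/n$, $\gamma_3/n$ and $\gamma_4/n+3V^2/n^2$. The last is $O(\varepsilon^2/n)$, since $V/n\le\varepsilon^2$. Expanding the characteristic function of a summand to fourth order and taking its $n$th power, we obtain
\begin{equation}
\hE[e^{i\tau X}]=e^{-V\tau^2/2}\left(1-\frac{i\gamma_3\tau^3}{6}\right)+O\left[\varepsilon^2(\tau^4+\tau^6)\right]
\label{eq:char}
\end{equation}
for $|\tau|\le\varepsilon^{-1/3}$. For larger $|\tau|$ this holds trivially, because the error term dominates the others.

The Fourier transform of $y^je^{-y^2/2}$ is $e^{-\tau^2/2}$ times a polynomial with the parity of $j$. Integrating Eq.~(\ref{eq:char}) against it gives
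\begin{equation}
\hE[e^{-X^2/2}]=\frac{1}{\sqrt{1+V}}+O(\varepsilon^2),\qquad
\hE[X^je^{-X^2/2}]=O(\varepsilon)\quad(j=1,3).
\label{eq:gauss}
\end{equation}

\subsection{The contribution of cycles}

Write $Z_i=uZ_{i-1}+I_i+\eta_i$. Given the previous shells, $\eta_i$ is a centered Poisson variable of variance $uZ_{i-1}$. Expanding the product shows that
\[
\sum_{i\ge0}(Z_i+Z_{i-1})(Z_i-uZ_{i-1})=\delta\sum_{i\ge0}Z_i(Z_i+Z_{i+1}).
\]
Replacing $Z_i-uZ_{i-1}$ by $I_i+\eta_i$, we obtain
\begin{equation}
B_0=\frac{\theta}{2\delta}\left[(2+u)S-Q+M\right],
\label{eq:B0}
\end{equation}
where
\[
Q=\sum_{i>\ell}(Z_i+Z_{i-1}),\qquad M=\sum_{i\ge1}d_i,\qquad d_i=(Z_i+Z_{i-1})\eta_i-uZ_{i-1}.
\]
The $d_i$ are martingale differences, and vanish when $Z_{i-1}=0$. For even $k$ their conditional $k$th moments are $O(Z_{i-1}^{3k/2})$.

Let $\|\cdot\|_k$ denote the $L^k$ norm under $\hP$. Eq.~(\ref{eq:A1}) with $\kappa=1$ gives $\|Z_i\|_k\le C_k\delta^{-1}u^{(i-\ell)_+/k}$. Moreover, for fixed $a>0$, $\sum_iu^{a(i-\ell)_+}=O(n+1/\delta)=O(\delta^2N)$. Burkholder's inequality \cite{Burkholder}, in the form $\|M\|_k^2\le C_k\sum_i\|d_i\|_k^2$, and the triangle inequality then yield
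\begin{equation}
\|M\|_k=O(\sqrt{N/\delta}),\qquad \|Q\|_k=O(\delta^{-2}),\qquad \|B_1\|_k=O\left(\frac{1}{N\delta}\right)=O(\varepsilon^2).
\label{eq:norms}
\end{equation}
Since $\theta(2+u)\bar S/(2\delta)=b$ and $\theta D/\delta=u\varepsilon X$, we conclude that for every fixed $k$,
\begin{equation}
\|B-b\|_k=O(\varepsilon).
\label{eq:Bconc}
\end{equation}

To reach the precision $\varepsilon^2$ we also need the correlation between $B_0$ and $X$. Eq.~(\ref{eq:B0}) holds for any offspring mean $\zeta\in(0,1)$ in place of $u$, with $\theta$ and $n$ fixed. Taking its expectation gives
\begin{equation}
\hE_\zeta[B_0]=\psi(\zeta)\equiv\frac{\theta n(2+\zeta)}{2(1-\zeta)^2}-\frac{\theta(1+\zeta)(1-\zeta^n)}{2(1-\zeta)^3}.
\label{eq:psi}
\end{equation}
By Eq.~(\ref{eq:tilt}), for $0<y<1/e$ we have $\sum_zA(z)y^s=T(y)^n$ and $\sum_zA(z)B_0(z)y^s=T(y)^n\psi(T(y))$. Both series have nonnegative coefficients, so these identities extend to complex $|y|<1/e$. Consequently,
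\begin{equation}
\hE[e^{i\tau X}B_0]=\hE[e^{i\tau X}]\,\psi(\zeta),\qquad \zeta=u\,\E\left[e^{i\tau\varepsilon\delta^2S_1}\right].
\end{equation}
Here $|\zeta|\le u$, $|\zeta-u|\le|\tau|\varepsilon\delta$, and $\zeta-u=iu\tau\varepsilon\delta+O(\tau^2\varepsilon^2\delta)$.

On the disk $|\zeta|\le u$ the second term of Eq.~(\ref{eq:psi}) is $O(1/\Omega)$. The first term equals $b$ at $\zeta=u$, and its first two derivatives are $O(1/\delta)$ and $O(1/\delta^2)$. Hence $\psi(\zeta)-b=ia\varepsilon\tau+O[\varepsilon^2(1+\tau^2)]$, where $a$ is bounded and independent of $\tau$. We multiply by Eq.~(\ref{eq:char}) and integrate against $e^{-\tau^2/2}$. The term of order $\varepsilon$ is odd in $\tau$, so
\begin{equation}
\hE\left[e^{-X^2/2}(B_0-b)\right]=O(\varepsilon^2).
\label{eq:corr}
\end{equation}

\subsection{Combining the contributions}

Let $\mathcal G$ be the event that $|X|\le\varepsilon^{-1/3}$ and $|B-b|\le1$. By the moment bounds, its complement has probability $O(\varepsilon^k)$ for every $k$. By Eq.~(\ref{eq:UI}) and H\"older's inequality, the complement contributes $O(\varepsilon^2)$ to $\hE[e^{\phi(D)+B};S\le m]$.

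On $\mathcal G$ we have $|D|\le\varepsilon^{2/3}\delta R$, so $|D|\le R/2$ and $S\le m$. The expansions of the derivatives of $\ln\Gamma$ give $\phi'(0)=O(R^{-1})$, $\phi''(0)=-\delta/R+O(R^{-2})$ and $\phi'''(0)=O(R^{-2})$, while $\phi''''=O(R^{-3})$ throughout this range. Thus
\[
\phi(D)=-X^2/2+a_1X+a_3X^3+O[\varepsilon^2(1+X^4)],
\]
with nonrandom $a_1,a_3=O(\varepsilon)$. All the corrections to $-X^2/2$ are bounded on $\mathcal G$, and therefore
\begin{align}
e^{\phi(D)+B}={}&e^{b-X^2/2}\left[1+a_1X+a_3X^3+(B_0-b)\right]\nonumber\\
&+O\left[\varepsilon^2(1+X^6)+B_1+(B-b)^2\right].
\end{align}
The error term has mean $O(\varepsilon^2)$, by Eqs.~(\ref{eq:norms}) and (\ref{eq:Bconc}). In the first term, the Cauchy-Schwarz inequality allows us to remove the restriction to $\mathcal G$ at a cost of $O(\varepsilon^2)$. Eqs.~(\ref{eq:gauss}) and (\ref{eq:corr}) now give
\[
\hE[e^{\phi(D)+B};S\le m]=\frac{e^b}{\sqrt{1+V}}+O(\varepsilon^2).
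\]
With Eq.~(\ref{eq:exact}) and the estimate for large components, this proves Eq.~(\ref{eq:goal}), and hence the main result.

The longest distances can be treated directly. If $j=N-1-\ell$ is fixed and $c$ is bounded, then
\begin{equation}
P(L=\ell)=\frac{(N-2)!}{j!}\,p^\ell(1-p)^{\binom\ell2}\left[(1+c)e^{-c}\right]^j\,[1+O(1/N)].
\label{eq:end}
\end{equation}
Indeed, the first three factors are the expected number of chordless paths of length $\ell$ between the two nodes. For such a path to be shortest, the neighbors on it of each outside node must lie among three consecutive nodes. It is the only path if each outside node has at most one neighbor on it and no two outside nodes are adjacent. Both conditions have probability $[(1+c)e^{-c}]^j+O(1/N)$.

\section{The DSPL in the critical window}

Let $N^{1/3}(c-1)\to\lambda$ and $\ell/N^{1/3}\to t$, and use Eq.~(\ref{eq:exact}) with $u=1$. Expanding Eq.~(\ref{eq:w}) gives, uniformly for bounded $y=s/N^{2/3}$,
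\begin{equation}
w_1(s)=e^{-F_\lambda(y)+o(1)},\qquad F_\lambda(y)=\frac{(y-\lambda)^3+\lambda^3}{6}.
\end{equation}

We use the classical diffusion limit of critical branching processes with unit offspring variance \cite{KW,EK}. When population and time are divided by the same large factor, such a process converges to the solution of $dY=dr+\sqrt Y\,dW$ if there is one immigrant per generation, and of $dY=\sqrt Y\,dW$ if there are none. Here $W$ is a Brownian motion. Applying this before and after generation $\ell$ in Eq.~(\ref{eq:imm}), the process $N^{-1/3}Z_{\lfloor rN^{1/3}\rfloor}$ converges in distribution to the solution of
\begin{equation}
dY_r={\bf 1}_{r<t}\,dr+\sqrt{Y_r}\,dW_r,\qquad Y_0=0.
\end{equation}
The extinction time is tight on this scale, since Kolmogorov's estimate gives $\hP_1(Z_{\ell+j}>0)\le Cn/j$. Hence $(S/N^{2/3},B)$ converges in distribution to $(\Sigma,\mathcal A)$, where
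\[
\Sigma=\int_0^\infty Y_r\,dr,\qquad \mathcal A=\int_0^\infty Y_r^2\,dr.
\]

To pass to expectations, let $m=\lceil KN^{2/3}\rceil$, where $K>2|\lambda|$ is not an atom of $\Sigma$. Take $u=1-4\theta m$. Eqs.~(\ref{eq:Bbound}) and (\ref{eq:A2}), with $\beta=4\theta$ and $\kappa=1$, show that $\hE_u[e^{2B};S\le m]$ is bounded. By Eq.~(\ref{eq:tilt}), on $S\le m$ the ratio $\hP_1/\hP_u=u^{n-S}e^{-(1-u)S}$ is at most $e^{(1-u)^2m}=O(1)$. The weights on $S\le m$ are therefore uniformly integrable under $\hP_1$.

By Eq.~(\ref{eq:large}) with $r=2$, the upper limit of $\E[Z_\ell;S>m]$ is $O(\sqrt K\,e^{-K(K/2-\lambda)^2/4})$ for large $K$. Letting $K\to\infty$ proves Eq.~(\ref{eq:window}), with
\begin{equation}
\Phi_\lambda(t)=\E\left[e^{\mathcal A-F_\lambda(\Sigma)}\right]=\sum_{k\ge0}\Phi^{(k)}_\lambda(t),\qquad
\Phi_\lambda^{(k)}(t)=\frac{1}{k!}\E\left[\mathcal A^ke^{-F_\lambda(\Sigma)}\right].
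\label{eq:Phi}
\end{equation}
The weight $\mathcal A^k$ corresponds to the tilt that describes components with $k$ independent cycles in Ref.~\cite{MiermontSen}.

We next bound this series. Let $\Sigma_r=\int_0^rY_{r'}dr'$. For any real $a$, integration by parts gives
\[
\int_0^\infty(a-\Sigma_r)\sqrt{Y_r}\,dW_r=\mathcal A-at+\int_0^t\Sigma_r\,dr.
\]
The quadratic variation of this integral is $2F_a(\Sigma)$. Its stochastic exponential is a supermartingale, so for $\rho>0$,
\begin{equation}
\E\exp\left[\rho\mathcal A+\rho\int_0^t\Sigma_r\,dr-\rho^2F_a(\Sigma)\right]\le e^{\rho at}.
\end{equation}
The choice $\rho=1$, $a=\lambda$ yields
\begin{equation}
0<\Phi_\lambda(t)<e^{\lambda t}\qquad(t>0).
\label{eq:strict}
\end{equation}
The choice $a=y/2$ yields $\E[e^{\rho\mathcal A};\Sigma\le y]\le\exp(\rho ty/2+\rho^2y^3/24)$. Since $F_\lambda(y)\simeq y^3/6$ for large $y$, summing over unit intervals of $\Sigma$ shows that $\E[e^{\rho\mathcal A-F_\lambda(\Sigma)}]<\infty$ for $\rho<2$. Thus $\Phi^{(k)}_\lambda(t)=O(\rho^{-k})$ for every $\rho<2$.

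It remains to evaluate the terms. For $q>0$, we have $\int_0^\infty\sqrt Y\,dW=-t$, so $e^{qt-q^2\Sigma/2}$ is the terminal value of a bounded exponential martingale. By Girsanov's theorem, this density adds the drift $-qY$. Rescaling $Y$ and time by $q$, we obtain
\begin{equation}
\frac1{k!}\E\left[\mathcal A^ke^{-q^2\Sigma/2}\right]=q^{-3k}G_k(qt),\qquad G_k(t)=e^{-t}U_k(t,0).
\label{eq:lap}
\end{equation}
Here $U_k(t,y)$ is the mean of $\mathcal A^k/k!$ for the process with drift ${\bf 1}_{r<t}-Y$, started at $y$.

By the Markov property, $U_k(t,y)=\int_0^\infty\E[Y_r^2U_{k-1}((t-r)_+,Y_r)]\,dr$. The moments of $Y_r$ are polynomials in $y$ and decay exponentially for $r>t$. By induction, $U_k=\sum_{j=0}^{2k}g_{k,j}(t)y^j$, and it satisfies the backward equation
\[
\partial_tU_k=\tfrac12y\,\partial_y^2U_k+(1-y)\,\partial_yU_k+y^2U_{k-1}.
\]
At $t=0$ there is no immigration, so $\frac12y\,\partial_y^2U_k-y\,\partial_yU_k+y^2U_{k-1}=0$ and $U_k(0,0)=0$ for $k\ge1$. Comparing powers of $y$ gives a triangular recursion, starting from $g_{0,0}=1$:
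\begin{align}
g_{k,j}'&=-j\,g_{k,j}+\binom{j+2}{2}g_{k,j+1}+g_{k-1,j-2},\nonumber\\
j\,g_{k,j}(0)&=\binom{j+1}{2}g_{k,j+1}(0)+g_{k-1,j-2}(0),\qquad g_{k,0}(0)=0.
\label{eq:rec}
\end{align}
Coefficients with out-of-range indices are zero.

Each integration raises the power of $t$ by at most one. Hence $g_{k,j}$ is a polynomial in $t$ and $e^{-t}$, of degree at most $3k-j$ in $t$. It follows that
\[
G_k(t)=e^{-t}g_{k,0}(t)=\sum_{i=0}^{3k}\sum_{j=1}^{2k+1}\alpha_{k,i,j}\,t^ie^{-jt},
\]
with rational coefficients $\alpha_{k,i,j}$. The first three functions are
\begin{align}
G_0&=e^{-t},\qquad G_1=\left(\tfrac32t-1\right)e^{-t}+e^{-2t},\nonumber\\
G_2&=\left(\tfrac98t^2+\tfrac{27}8t-\tfrac{61}8\right)e^{-t}+\left(6t+\tfrac{13}2\right)e^{-2t}+\tfrac98e^{-3t}.
\label{eq:G}
\end{align}

As a function of $q^2/2$, $e^{-qt}$ is the Laplace transform of $t(2\pi y^3)^{-1/2}e^{-t^2/(2y)}$. Division by $q$ corresponds to integration from $t$ to infinity. We therefore define
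\begin{equation}
\Psi_0(t)=\int_0^\infty\frac{t}{\sqrt{2\pi y^3}}\,e^{-t^2/(2y)-F_\lambda(y)}\,dy,\qquad
\Psi_{r+1}(t)=\int_t^\infty\Psi_r(t')\,dt'.
\end{equation}
Inverting Eq.~(\ref{eq:lap}) and integrating against $e^{-F_\lambda}$, we obtain for $t>0$
\begin{align}
\Phi_\lambda(t)&=\sum_{k\ge0}\left[\sum_{i,j}\alpha_{k,i,j}\,t^i\,\Psi_{3k-i}(jt)\right]\nonumber\\
&=\Psi_0(t)+\left[\tfrac32t\Psi_2(t)-\Psi_3(t)+\Psi_3(2t)\right]+\cdots.
\label{eq:series}
\end{align}

The tail of $\Phi_\lambda$ follows from the uniformity of Eq.~(\ref{eq:err}). In the window, $N^{1/3}\delta\to d=(\sqrt{\lambda^2+4t}-\lambda)/2$ and $N^{1/3}\sigma\to s=d+\lambda$. Letting $N\to\infty$ in Eq.~(\ref{eq:main}) shows that for large $d$ and $\lambda<d/100$,
\begin{equation}
\Phi_\lambda(t)=\sqrt{\frac{d}{d+s}}\,\exp\left(-td-\frac{\lambda s^2}{2}+\frac{s^3}{3}+\frac{3s}{2d}\right)\left[1+O(d^{-3})\right].
\label{eq:tail}
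\end{equation}
In particular, at the critical point,
\begin{equation}
\Phi_0(t)=\frac{e^{3/2}}{\sqrt2}\exp\left(-\frac23t^{3/2}\right)\left[1+O(t^{-3/2})\right],\qquad t\to\infty.
\label{eq:tail0}
\end{equation}

These results exhaust the range $c\le1+O(N^{-1/3})$. Any sequence of parameters has a subsequence along which $N-\ell$ is bounded, or $N\delta^3$ is bounded, or both diverge. Eq.~(\ref{eq:end}) covers the first case. In the second, $|1-c|=O(N^{-1/3})$ and $\ell=O(N^{1/3})$, so Eq.~(\ref{eq:window}) applies. In the third, $c-1\le\delta/100$ eventually, and $(N-\ell)\delta^3\to\infty$ because $\delta\ge x$. Thus Eq.~(\ref{eq:main}) applies.

\section{The range of validity of the geometric distribution}

Let $c\le1$, and allow both $c$ and $\ell$ to depend on $N$. Counting all paths of length $\ell$ gives the bound
\begin{equation}
P(L=\ell)\le\frac{c^\ell}{N}e^{-\ell(\ell-1)/(2N)},
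\label{eq:triv}
\end{equation}
which in fact holds for any $c$. Since $1-x=(1-\sigma)(1+c\sigma)$, the partial derivative of $H$ with respect to $\sigma$ vanishes, and $dH/dx=-\ln(1-\sigma)$. The function $\sigma(x)$ is increasing and concave, with $\sigma(0)=0$. Therefore
\begin{equation}
x\sigma/2\le H\le-x\ln(1-\sigma).
\end{equation}

We examine the ratio $NP(L=\ell)/c^\ell$ along subsequences. If $\ell/\sqrt N\to\infty$, it tends to zero by Eq.~(\ref{eq:triv}). If $N\delta^3$ is bounded, it tends to $e^{-\lambda t}\Phi_\lambda(t)$, which by Eq.~(\ref{eq:strict}) equals one only for $t=0$.

In the remaining case $\ell=O(\sqrt N)$ and $N\delta^3\to\infty$. By Eq.~(\ref{eq:main}), the logarithm of the ratio is $-NH+O(\sigma/\delta)+o(1)$. Here $NH$ is of exact order $n\sigma$, while $\sigma/\delta=[n\sigma/(N\delta^3)]^{1/2}$. Thus the ratio tends to one precisely when $n\sigma=n^2/(N\delta)\to0$. Since $\delta$ is of exact order $1-c+\sqrt x$, the three cases together give
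\begin{equation}
P(L=\ell)\simeq\frac{c^\ell}{N}
\quad\Longleftrightarrow\quad
\frac{\ell}{\max\{N^{1/3},\sqrt{N(1-c)}\}}\to0.
\label{eq:iff}
\end{equation}

Below the window the first deviation is a Gaussian cutoff. Suppose that $N(1-c)^3\to\infty$ and $\ell=o[(1-c)N^{2/3}]$. Inserting $\sigma=x/(1-c)+O[x^2/(1-c)^3]$ into $dH/dx$ and integrating, Eq.~(\ref{eq:main}) reduces to
\begin{equation}
P(L=\ell)\simeq\frac{c^\ell}{N}\exp\left[-\frac{\ell^2}{2N(1-c)}\right].
\label{eq:cutoff}
\end{equation}

We now turn to the finite components of a supercritical network with fixed $c>1$, defined as those with $S\le N^{2/3}$. Let $c'<1$ satisfy $c'e^{-c'}=ce^{-c}$, and let $f=c'/c$. In Ref.~\cite{KBH} these components are identified with a dual network of $fN$ nodes and mean degree $c'$. To test this at $\ell/\sqrt N\to y<\infty$, we take $u=c'$ in Eq.~(\ref{eq:exact}). Then
\[
w_{c'}(s)=f\,e^{cs^2/(2N)}\prod_{j=1}^{s-1}(1-j/N).
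\]
By Chebyshev's inequality, $S/\sqrt N\to y/(1-c')$ in probability. Since $\hE_{c'}[\sum_iZ_i^2]=O(n)$, Eq.~(\ref{eq:Bbound}) gives $B\to0$ in probability.

The weight $w_{c'}(S)e^B$ is at most $e^{CS^2/N}$, so it is bounded for $S\le K\sqrt N$. Subcritical tree sizes have an exponential moment, so $\hP_{c'}(S\ge s)\le e^{Cn-as}$ for some $a>0$. For large $K$, the sizes $K\sqrt N<s\le N^{2/3}$ thus contribute $o(1)$. We conclude that
\begin{equation}
P(L=\ell,\,S\le N^{2/3})\simeq\frac{f\,c'^{\,\ell}}{N}\exp\left[+\frac{(c-1)y^2}{2(1-c')^2}\right].
\label{eq:dual}
\end{equation}
By Eq.~(\ref{eq:cutoff}), the dual network predicts the same prefactor, but with the exponent $-y^2/[2f(1-c')]$. The two agree for $\ell\ll\sqrt N$. At distances of order $\sqrt N$ they deviate from the geometric form in opposite directions.

\section{The mean and variance of the DSPL}

Suppose first that $N(1-c)^3\to\infty$. By Eq.~(\ref{eq:iff}), $NP(L=\ell)/c^\ell\to1$ uniformly for $\ell\le K/(1-c)$, for any fixed $K$. By Eq.~(\ref{eq:triv}), this ratio never exceeds one. Hence the total variation distance between the conditional DSPL and the geometric distribution tends to zero, and the ratios of their moments tend to one.

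In the window, the limit (\ref{eq:window}) can be summed over $\ell$. Indeed, for $t=\ell/N^{1/3}$ above a constant that depends on $\lambda$, we have $dH/dx\ge\sigma\ge\sqrt x/2$. Eq.~(\ref{eq:main}) then gives $NP(L=\ell)\le C\exp(Ct-t^{3/2}/3)$ for $\ell\le N/2$, and Eq.~(\ref{eq:triv}) controls the other distances. By dominated convergence,
\begin{equation}
\sum_\ell\ell^aP(L=\ell)\simeq N^{(a-2)/3}\mu_a,\qquad \mu_a=\int_0^\infty t^a\Phi_\lambda(t)\,dt,
\end{equation}
for $a=0,1,2,\dots$. Thus
\begin{equation}
\E[L\,|\,L<\infty]\simeq N^{1/3}\frac{\mu_1}{\mu_0},\qquad
{\rm Var}(L\,|\,L<\infty)\simeq N^{2/3}\left(\frac{\mu_2}{\mu_0}-\frac{\mu_1^2}{\mu_0^2}\right).
\label{eq:mom}
\end{equation}

To evaluate $\mu_a$, we multiply Eq.~(\ref{eq:lap}) by $t^a$, integrate over $t$, and invert the Laplace transform. All the terms are positive, and we obtain
\begin{equation}
\mu_a=\sum_{k\ge0}\frac{m_{k,a}}{2^{\nu_k}\Gamma(\nu_k)}\int_0^\infty y^{\nu_k-1}e^{-F_\lambda(y)}\,dy,\qquad \nu_k=\frac{3k+a+1}{2},
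\label{eq:mu}
\end{equation}
where $m_{k,a}=\int_0^\infty t^aG_k(t)\,dt$ is rational. For $k=0,1,2$, Eq.~(\ref{eq:G}) gives $m_{k,0}=1,1,25/8$ and $m_{k,1}=1,9/4,73/8$. At $\lambda=0$ the integral in Eq.~(\ref{eq:mu}) equals $6^{\nu_k/3}\Gamma(\nu_k/3)/3$. For $a=0$ these three terms reproduce those of the known series for the critical susceptibility \cite{JansonSpencer,JansonWarnke}, which is an independent check of Eq.~(\ref{eq:rec}).

Given $L<\infty$, the limiting density of $L/N^{1/3}$ is $\Phi_\lambda/\mu_0$. By Eq.~(\ref{eq:tail}) it is not exponential for any $\lambda$. Therefore, for $c<1$, the condition $N(1-c)^3\to\infty$ is also necessary for the conditional DSPL to be asymptotically geometric in total variation.

\section{Discussion}

The parameters of Eq.~(\ref{eq:main}) have a simple interpretation. A long shortest path is carried by a component of about $\sigma N$ nodes. The trees attached to the path have offspring mean $u=c(1-\sigma)$, which is also the mean degree of the network that remains when the component is removed. The depletion of nodes thus pushes the component away from criticality. This explains why a single formula applies both below the transition and at $c=1$. The factor $e^b$ remains bounded, but it cannot be ignored. For example, it supplies the constant $e^{3/2}$ in Eq.~(\ref{eq:tail0}).

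The quantity $(N-1)P(L=\ell)$ is the mean number of infected individuals in generation $\ell$ of a Reed-Frost epidemic with one initial case. The results therefore give the mean epidemic curve at all times, up to and including the epidemic threshold.

Several questions are left open. We have not evaluated the constant in Eq.~(\ref{eq:err}) or the rate of convergence in Eq.~(\ref{eq:window}), and no comparison with simulations is reported. Typical distances on the giant component above the window are outside the range considered. It would also be of interest to extend Eq.~(\ref{eq:main}) to the configuration model networks of Ref.~\cite{BBK2}, where nodes of different degrees are depleted at different rates.

\section{Summary}

We determined the DSPL of ER networks with vanishing relative error for all distances and all $c\le1+O(N^{-1/3})$. It is given by Eq.~(\ref{eq:main}), supplemented by Eqs.~(\ref{eq:window}) and (\ref{eq:series}) at the critical scale, and by Eq.~(\ref{eq:end}) when $N-\ell$ is bounded. The geometric form of Ref.~\cite{KBH} is recovered exactly in the range specified by Eq.~(\ref{eq:iff}). At the transition, the exponential tail is replaced by Eq.~(\ref{eq:tail0}), and the divergent mean and variance are replaced by Eq.~(\ref{eq:mom}).

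\appendix

\section{Exponential moments of the shell sizes}

In this Appendix we prove Eqs.~(\ref{eq:A1}) and (\ref{eq:A2}). The size of generation $k$ of a Poisson tree with offspring mean $u$ has the moment generating function $e^{h_k}$, where
\begin{equation}
h_0=h,\qquad h_{k+1}=u(e^{h_k}-1)\le\frac{uh_k}{1-h_k/2}.
\label{eq:h}
\end{equation}
The inequality holds for $0\le h_k<2$, by comparison of power series.

Take $h=\kappa(1-u)$. By induction, $h_k\le h\,[u/(1-h/2)]^k$, and $u/(1-h/2)\le1-(1-\kappa/2)(1-u)$. Hence
\[
\sum_{k\ge0}h_k\le K_\kappa\equiv\frac{\kappa}{1-\kappa/2},\qquad
\frac{dh_k}{dh}=\prod_{j<k}ue^{h_j}\le u^ke^{K_\kappa}.
\]
By independence of the $n$ trees, $\hE_u[e^{hZ_i}]=\exp(\sum_kh_k)$ and $\hE_u[Z_i]=\sum_ku^k$, where both sums run over $(i-\ell)_+\le k\le i$. Differentiating with respect to $h$ gives Eq.~(\ref{eq:A1}), with $C_\kappa=e^{2K_\kappa}$.

If $S\le m$, the numbers $Z_i/m$ sum to at most one. Assigning the remaining weight to the value zero, convexity gives
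\[
\exp\left(\beta\sum_iZ_i^2\right)\le1+\sum_i\frac{Z_i}{m}e^{\beta mZ_i}.
\]
Taking expectations, and using Eq.~(\ref{eq:A1}) and $\sum_i\hE_u[Z_i]=n/(1-u)$, we obtain Eq.~(\ref{eq:A2}).

\section{The probability of large components}

In this Appendix we prove Eq.~(\ref{eq:large}). A binomial variable with $k$ trials and success probability $1-e^{-y}$ is stochastically dominated by a Poisson variable of mean $ky$. The shell size $Z_\ell$ is therefore dominated by generation $\ell$ of a Poisson branching process with offspring mean $a=\max\{1,c\}$.

Use Eq.~(\ref{eq:h}) with $a$ in place of $u$, and with $h=1/(\ell a^\ell)$. Inductively, $h_k<2$ for $k<\ell$ and $a^{k+1}/h_{k+1}\ge a^k/h_k-a^k/2$, so $h_\ell\le2/\ell$. Hence $\E[e^{hZ_\ell}-1]\le e^{2/\ell}-1\le7/\ell$, and
\begin{equation}
\E[Z_\ell^r]\le7\,r!\,\ell^{r-1}a^{r\ell}.
\label{eq:Zr}
\end{equation}

Next, explore the component one node at a time, as in Ref.~\cite{NP2}. When the $j$th node is examined, at most $N-j$ nodes are undiscovered. The numbers of newly discovered nodes can thus be dominated by independent Poisson variables $\xi_j$ with means $c-\theta(j-1/2)$. For $1\le j\le m$ these means sum to $mv$. The event $S>m$ implies the event $\mathcal E$ that $\xi_1+\dots+\xi_k\ge k$ for all $k\le m$.

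Divide all the means by $v$. On $\mathcal E$, the likelihood ratio of the original law to the new one is
\[
v^{\xi_1+\dots+\xi_m}e^{m(1-v)}\le e^{-mJ(v)}.
\]
The new means are at most $a'=c/v$, where $1<a'\le1+m/N$. The new probability of $\mathcal E$ is therefore at most the probability that a Poisson tree with offspring mean $a'$ has more than $m$ nodes. Such a tree is infinite with probability at most $2(a'-1)$. It has size $s$ with probability $e^{-a's}(a's)^{s-1}/s!\le(2\pi s^3)^{-1/2}$. Thus
\begin{equation}
P(S>m)\le\left(\frac{2m}{N}+\frac1{\sqrt m}\right)e^{-mJ(v)}.
\end{equation}
Combining this with Eq.~(\ref{eq:Zr}) through H\"older's inequality gives Eq.~(\ref{eq:large}).

\end{document}
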